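\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

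\title{Rank jumps on elliptic K3 surfaces and weak weak approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a K3 surface over a number field, with a genus-1 fibration. We prove that over a finite extension $l$ the fibers at which the Mordell--Weil rank jumps are dense in $\prod_{v\notin S}\PP^1(l_v)$, for a finite set of places $S$. No second fibration is assumed. The same holds for the jacobians of any pencil of curves on $X$, of any genus, provided that each member has a component of multiplicity one. For an arbitrary pencil on $X$, the rank jumps on a non-thin set.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field and $X$ a K3 surface over $k$. By a \emph{pencil} on $X$ we mean a dominant rational map $\pi\colon X\dashrightarrow\PP^1$ with geometrically integral generic fiber. Its \emph{members} $X_t$ are the divisors of the corresponding linear system without fixed part. Resolving the base points gives a fibration $\mathcal X\to\PP^1$ in curves of genus at least 1. Let $A$ be the jacobian of its generic fiber and $A_t$ that of a smooth fiber. For a finite extension $l/k$, specialization shows that $\rank A_t(l)\geq\rank A(l(\PP^1))$ with finitely many exceptions. We are interested in the size of the set of \emph{rank jumps}
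\[
\cR(\pi,l)=\{\,t\in\PP^1(l)\mid \mathcal X_t\text{ is smooth and }\rank A_t(l)>\rank A(l(\PP^1))\,\}.
\]
One may ask, in increasing order of strength, that this set be infinite, that it be non-thin, or that it satisfy \emph{weak weak approximation}. The last property means that it is dense in $\prod_{v\notin S}\PP^1(l_v)$ for some finite set $S$ of places, so that rank jumps occur in every congruence class with modulus prime to $S$.

We prove the strongest of these properties for every genus-1 fibration on a K3 surface.

\begin{theorem}\label{thm:A}
Let $\pi\colon X\to\PP^1$ be a genus-1 fibration on a K3 surface over $k$. There is a finite extension $l/k$ such that $\cR(\pi,l)$ satisfies weak weak approximation.
\end{theorem}

This is a special case of a statement about arbitrary pencils. Call $X$ \emph{elliptic} if $X_{\bar k}$ has a genus-1 fibration. This holds, for instance, when the geometric Picard number is at least 5. Let $\Delta(\pi)\subset\PP^1(\bar k)$ be the finite set of those $t$ for which $X_t$ has no component of multiplicity one. It is empty for a genus-1 fibration. For a finite place $v$ of $l$, let $\Omega_v\subset\PP^1(l_v)$ consist of the points whose reduction is not that of a point of $\Delta(\pi)$.

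\begin{theorem}\label{thm:B}
Let $\pi$ be any pencil on an elliptic K3 surface $X$ over $k$. There is a finite extension $l_0/k$ such that every finite extension $l/l_0$ has a finite set of places $S$ for which the closure of $\cR(\pi,l)\cap\pi(X(l))$ in $\prod_{v\notin S}\PP^1(l_v)$ contains $\prod_{v\notin S}\Omega_v$.

In particular, if $\Delta(\pi)=\emptyset$, then $\cR(\pi,l)$ satisfies weak weak approximation.
\end{theorem}

\begin{corollary}\label{cor:C}
For every pencil $\pi$ on every elliptic K3 surface over $k$, there is a finite extension $l/k$ such that $\cR(\pi,l)$ is not thin.
\end{corollary}

\begin{remark}
Skorobogatov's conjecture on the Brauer--Manin obstruction predicts that $X(l)$ satisfies weak weak approximation as soon as it is non-empty; see \cite[\S1.2]{KNS}. Over a large enough field, the same would then be true of $\pi(X(l))$ when $\Delta(\pi)=\emptyset$. Theorem~\ref{thm:B} proves this consequence unconditionally for elliptic K3 surfaces. We do not prove weak weak approximation for $X$ itself, and we make no attempt to bound $[l_0:k]$.
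\end{remark}

\subsection{Methodology and relation to the literature}

Bogomolov and Tschinkel \cite{BT} proved potential density for elliptic K3 surfaces, which yields infinitely many rank jumps when the generic rank is zero. Garbagnati and Salgado \cite{GS} obtained infinitely many for most elliptic K3 surfaces of Picard number 3 and positive rank. Non-thin sets of rank jumps were found by Loughran and Salgado \cite{LS} on rational elliptic surfaces, and by Pasten and Salgado \cite{PS} on certain K3 surfaces with two genus-1 fibrations. After a finite extension they exist on all K3 surfaces with two such fibrations, by the theorems of Gvirtz-Chen and Mezzedimi \cite{GM} and Colliot-Th\'el\`ene \cite{CT}. Our starting point is the work of Arriola Corpion and Salgado \cite{ACS}, who obtain non-thin sets, over extensions of degree at most 18, for genus-2 pencils on double planes whose branch sextic has a rational singular point.

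The results on K3 surfaces that go beyond infinitude all use a genus-1 fibration other than $\pi$. For a K3 surface with a unique genus-1 fibration, even the non-thinness in Theorem~\ref{thm:A} appears to be new. As for approximation, the closest result we know is due to Konstantinou, Navone and Spencer \cite{KNS}. They treat Kummer surfaces of squares of elliptic curves over $\QQ$, either one prime at a time or along a specially chosen infinite set of primes. Since a single multisection only accounts for a thin set, Theorem~\ref{thm:B} needs a multisection adapted to each approximation problem, always over the same field. We construct it in three steps.

First, we dominate $X$ by a K3 surface $Y$ with two non-isotrivial genus-1 fibrations with irreducible fibers, using Tate--Shafarevich twists. Such twists already appear in \cite{BT}, and Gong \cite{Gong} recently used them to create a second Lagrangian fibration in his proof of potential density for hyperk\"ahler varieties. Fiberwise multiplication along the two fibrations, applied to one nodal fiber, produces infinitely many rational curves over a fixed field.

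Second, we show that at almost every place these curves reach every member of the pencil. Moving along several fibrations modulo $p$ is familiar from Markoff surfaces \cite{BGS}. Here it requires primitive points on elliptic curves, which we obtain from a sieve and the pigeonhole argument of Gupta and Murty \cite{GuM}. To lift from the residue field we have to exclude a Wieferich-type degeneracy. We do so by Stepanov's method, in the spirit of Heath-Brown \cite{HB}.

Third, we make the places independent. The Chinese remainder theorem does not suffice, because the orders of the fibers at different places have common factors. We use instead that multiplication by $1+N!$ tends to the identity on smooth fibers at every finite place, while it stretches a small arc near a node along the whole nodal fiber. This is a $p$-adic analogue of the inclination lemma of hyperbolic dynamics. It allows us to modify a curve at one place without losing what has been achieved at the others.

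\subsection{Organization of the text}

Section~\ref{sec:background} collects known results. Section~\ref{sec:twists} constructs the surface $Y$. Section~\ref{sec:tangencies}, which can be read on its own, bounds tangencies with torsion multisections in characteristic $p$. Section~\ref{sec:one} treats one place. Section~\ref{sec:several} treats several places and completes the proofs. Examples are given in Section~\ref{sec:examples}.

\section{Background}\label{sec:background}

We fix an embedding $\bar k\subset\CC$. For a finite place $v$ we write $\cO_v$ for the ring of integers of $k_v$ and $\FF_v$ for its residue field, of cardinality $q$ and characteristic $p$. The letter $\ell$ always denotes a prime number.

\subsection{Multisections, rank jumps and thin sets}

A multisection $M$ of a fibered surface $\pi\colon\mathcal X\to\PP^1$ is \emph{saliently ramified} if the map from its normalization to $\PP^1$ is ramified over a point whose fiber is smooth. The next statement extends \cite{PS} from genus 1 to any positive genus.

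\begin{proposition}[{\cite[Proposition 2.5]{ACS}}]\label{prop:salient}
If $M$ is defined over $k$ and saliently ramified, then $\pi(x)\in\cR(\pi,k)$ for all but finitely many $x\in M(k)$.
\end{proposition}

About thin sets we only need the following fact \cite[\S3.6]{Serre}.

\begin{lemma}\label{lem:thin}
If $Z\subset\PP^1(k)$ is thin, there are $c<1$ and infinitely many places $v$ such that the image of $Z$ in $\PP^1(\FF_v)$ has at most $cq$ elements.
\end{lemma}

\subsection{Twists of genus-1 fibrations}

We work over $\bar k$. The \emph{index} of a genus-1 fibration on a K3 surface $X$, with fiber class $F$, is the positive generator of $F\cdot\NS(X)$. Its jacobian fibration $J$ is again a K3 surface. We write $T(\cdot)$ for transcendental lattices and $U$ for the hyperbolic plane. For the following facts see \cite[Chapter 11, \S\S4--5]{Huy} and \cite{MS}.

\begin{itemize}
\item[(T1)] The K3 surfaces fibered in torsors under $J$ are the twists $J_\beta$ by classes $\beta$ in the Tate--Shafarevich group, which is isomorphic to $\Hom(T(J),\QQ/\ZZ)$. The surface $J_\beta$ is isomorphic to $J$ \'etale locally on $\PP^1$. Its index is the order of $\beta$, and $T(J_\beta)\cong\ker\beta$.
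\item[(T2)] There is a Hodge isometry $H^2(J,\ZZ)\cong U\oplus F^\perp/\ZZ F$, with $F^\perp$ taken in $H^2(J_\beta,\ZZ)$.
\item[(T3)] There is a rational map $J_\beta\dashrightarrow J_{\ell\beta}$ over $\PP^1$ which, in suitable local trivializations, is multiplication by $\ell$.
\end{itemize}

\begin{definition}
A genus-1 fibration on a K3 surface is \emph{simple} if it is not isotrivial and all its fibers are irreducible.
\end{definition}

The singular fibers of a simple fibration are nodal or cuspidal, and at least one is nodal.

\begin{lemma}\label{lem:monodromy}
The monodromy group of a simple fibration is $\SL_2(\ZZ)$.
\end{lemma}

\begin{proof}
Its image $\Gamma$ in $\mathrm{PSL}_2(\ZZ)$ has finite index, and the $j$-map factors through the modular curve of $\Gamma$. The poles of $j$ are simple, so every cusp of $\Gamma$ has width 1. Hence $\Gamma$ contains all parabolic elements and equals $\mathrm{PSL}_2(\ZZ)$. No proper subgroup of $\SL_2(\ZZ)$ maps onto $\mathrm{PSL}_2(\ZZ)$.
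\end{proof}

\subsection{Tate coordinates}\label{ss:tate}

Let $\cO$ be $\CC$ or $\cO_v$. A Weierstrass family over $\cO[[t]]$ with split nodal closed fiber, whose discriminant is $t$ times a unit, is a Tate curve whose parameter $Q$ is $t$ times a unit \cite[Chapter VII]{DR}. Its completed local ring at the node is $\cO[[\xi,\eta]]$, with $\xi\eta=Q$. On a smooth fiber $\mathbb G_m/Q^{\ZZ}$, the point with coordinates $(\xi,\eta)$ is the class of $\xi$. If $m=1+j(e+1)$, then multiplication by $m$ sends this point to the class of $\xi\rho^j$, where $\rho=\xi^e/\eta$. As long as the image remains near the node, this reads
\begin{equation}\label{eq:tate}
(\xi,\eta)\longmapsto(\xi\rho^{j},\eta\rho^{-j}).
\end{equation}

\section{A K3 surface with two simple fibrations}\label{sec:twists}

In this section surfaces are defined over $\bar k$, and curves on them may be defined over $\CC$. A dominant rational map between K3 surfaces pulls back a symplectic form to a symplectic form, so it is \'etale wherever it is defined.

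\subsection{Twisting}

\begin{proposition}\label{prop:twist}
Let $X=J_\alpha$ be a K3 surface with a genus-1 fibration whose monodromy group is not contained in $\{\pm1\}$, and let $\pi$ be a pencil on $X$. For every sufficiently large $\ell\equiv11\pmod{12}$ there is a class $\beta$ of order divisible by $\ell$, with $\ell\beta=\alpha$, such that the fibration $f\colon Y=J_\beta\to\PP^1$ and the map $\psi\colon Y\dashrightarrow X$ of {\rm(T3)} have the following properties:
\begin{enumerate}
\item $Y$ has a simple fibration $h$ different from $f$;
\item $\pi\circ\psi$ is a pencil;
\item every irreducible curve on $X$ is the image of an irreducible curve on $Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $T=T(J)$, and indicate $\otimes\ZZ_\ell$ by a subscript $\ell$. We take $\ell$ prime to the discriminant of $T$ and to the order of $\alpha$. A class $\beta$ as in the statement is determined by its $\ell$-part, which is $x\mapsto(x\cdot b)/\ell$ for a non-zero $b\in T/\ell T$. The index $a$ of $Y$ is exactly divisible by $\ell$. Write
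\[
\NS(Y)=\ZZ D\oplus\ZZ F\oplus N,\qquad D\cdot F=a,\quad N\cdot F=0.
\]
By (T2), $\NS(J)\cong U\oplus N$. Thus $N$ is negative definite, $N_\ell$ is unimodular, and the quadratic space $N/\ell N$ does not depend on $b$. A \emph{root} is a vector of square $-2$.

\smallskip
\emph{Choice of $b$ and $D$.} We claim that we can arrange
\begin{equation}\label{eq:D}
\ell\mid D^2\quad\text{and}\quad \ell\nmid D\cdot n\ \text{ for every root }n\in N.
\end{equation}
Split $\NS(Y)_\ell=\langle D_0,F\rangle\perp N_\ell$ with $D_0\in D+N_\ell$. If $\ell\mid D_0^2$, the discriminant group of $\langle D_0,F\rangle$ is $(\ZZ/\ell)^2$. Otherwise $\langle D_0,F\rangle\cong\langle D_0^2\rangle\perp\langle-a^2/D_0^2\rangle$. Similarly, the discriminant group of $T(Y)_\ell=\{x\mid x\cdot b\equiv0\}$ is $(\ZZ/\ell)^2$ if $b^2=0$, and otherwise $T(Y)_\ell$ is the sum of $\langle\ell^2b^2\rangle$ and a unimodular lattice. The two discriminant forms are opposite. So $D_0^2$ and $b^2$ agree in $\FF_\ell$ up to a non-zero square.

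If $N=0$, then $T$ has rank 20 and we take $b$ isotropic. If $N\neq0$, take $b$ such that $-b^2$ is a non-zero value of the form on $N/\ell N$, which is possible because $\rank T\geq2$. The quadric $\nu^2=-D_0^2$ in $N/\ell N$ then has a point $\nu$ that is orthogonal to no root. This is clear if $\rank N=1$. In higher rank it follows for large $\ell$ by counting points, since the number of roots is absolutely bounded. Changing $D$ by an element of $N$ so that $D\equiv D_0+\nu\pmod\ell$ gives \eqref{eq:D}.

\smallskip
\emph{The second fibration.} Let $H=\mu D+cF$, with $\mu>0$, be the second primitive isotropic vector of $\ZZ D\oplus\ZZ F$. By \eqref{eq:D}, $\ell\nmid\mu$. For a root $r=jD+iF+n$ with $n\in N$, one computes
\[
j\,(H\cdot r)=-\mu\,(1+n^2/2),\qquad H\cdot r=\mu\,(jD^2/2+ia+D\cdot n).
\]
Here $n\neq0$, because all products in $\ZZ D\oplus\ZZ F$ are divisible by $\ell$. The first identity gives $(F\cdot r)(H\cdot r)\geq0$, and $H\cdot r\neq0$ if $n^2<-2$. The second gives $H\cdot r\neq0$ if $n^2=-2$. Hence the open segment from $F$ to $H$ lies in a single Weyl chamber. The element of the Weyl group that carries this chamber to the ample cone fixes $F$, since $F$ and its image are both nef. Applying it, we may assume that $H$ is nef. Then $H$ is the fiber class of a genus-1 fibration $h$. Its fibers are irreducible, as no root is orthogonal to $H$.

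Suppose that $h$ is isotrivial. Then its singular fibers are cuspidal, so $j=0$, and its jacobian $J'$ has a non-symplectic automorphism of order 3. By (T2) we may identify $T$ with
\[
\{x\in T(Y)_\QQ\mid x+\lambda F\in H^2(Y,\ZZ)\text{ for some }\lambda\in\QQ\},
\]
and $T'=T(J')$ with the analogous lattice for $H$. The vectors $F$ and $H$ span a primitive sublattice of $H^2(Y,\ZZ_\ell)$, so $T_\ell\cap T'_\ell=T(Y)_\ell$. The automorphism of $J'$ gives a Hodge automorphism $\zeta$ of $T_\QQ$ that preserves $T'$ and satisfies $\zeta^2+\zeta+1=0$. The Hodge endomorphisms of $T_\QQ$ form a field, so there are at most two such $\zeta$, and they preserve $T_\ell$ for large $\ell$. Thus $\zeta$ acts on $T_\ell/T(Y)_\ell\cong\ZZ/\ell$. This is impossible for $\ell\equiv2\pmod3$, which proves (1).

\smallskip
\emph{Proof of {\rm(2)}.} The monodromy group of $f$ has finite index in $\SL_2(\ZZ)$ or contains an element of order 3 or 4. In either case it acts irreducibly on $J[\ell]$. So the extension $\bar k(Y)/\bar k(X)$ has no proper intermediate field. If $\pi\circ\psi$ were not a pencil, $Y$ would therefore be birational, over $X$, to a base change of $\pi$. A general member $X_t$ would then lift birationally to $Y$, and its degree over the base of $f$ would be divisible by $\ell$. For large $\ell$ this degree must be zero. In that case $\pi$ is the given genus-1 fibration and (2) is clear.

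\smallskip
\emph{Proof of {\rm(3)}.} Only the finitely many components $C$ of singular fibers need an argument. Let $L$ be the fraction field of the strict henselization of $\cO_{X,C}$. Both torsors are trivial over $L$, and $J(L)$ has a divisible subgroup of finite index. For large $\ell$ the tautological $L$-point of $X$ therefore lifts to $Y$. This gives a divisorial valuation of $\bar k(Y)$ that is unramified over $C$. The symplectic form does not vanish along it, so it is not exceptional over $Y$.
\end{proof}

\subsection{Good triples}

\begin{definition}
A \emph{good triple} $(Y,f,h)$ is a K3 surface with two distinct simple fibrations such that the index of $f$ exceeds $1000$. We write $F,H$ for the fiber classes and put $d=F\cdot H$.
\end{definition}

Let $J_f$ be the relative $\mathrm{Pic}^0$ of $f$. For a point $x$ at which $f$ is smooth, and an integer $m\equiv1\pmod d$, put
\[
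\lambda_f(x)=[dx-H]\in J_f,\qquad [m]_f\,x=x+\tfrac{m-1}{d}\,\lambda_f(x).
\]
Define $J_h$, $\lambda_h$ and $[m]_h$ symmetrically. If a local zero of $\lambda_f$ is taken as origin, then $[m]_f$ is multiplication by $m$. In particular $[m]_f$ is an \'etale morphism outside a finite set, and $\lambda_f\circ[m]_f=m\lambda_f$.

An irreducible curve $C\subset Y$ is \emph{$f$-free} if it is a multisection of $f$ on which $\lambda_f$ is not a torsion section. It is \emph{$f$-special} if $C\cdot F\leq1$, or if two distinct points of $C$ in the geometric generic fiber of $f$ differ by a torsion point. A curve that is not $f$-special is $f$-free.

\begin{lemma}\label{lem:special}
In a good triple, no irreducible curve is both $f$-special and $h$-special. In particular, every fiber of one fibration is free for the other, and every irreducible curve is free for at least one of them.
\end{lemma}

\begin{proof}
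We first show that an $f$-special curve $C$ has a point of multiplicity at least $n/14$, where $n=C\cdot F$. We may assume $n\geq2$. Take Tate coordinates at the node of a fiber. Over the field of Puiseux series in $Q$, each of the $n$ points $x$ of $C$ has a valuation $\theta(x)\in\QQ/\ZZ$. Let $\|\cdot\|$ be the distance to the nearest integer. A branch of $C$ on which $\xi$ and $\eta$ have orders $a,b>0$ has multiplicity $\min(a,b)$, and it accounts for $a+b$ points with $\theta=a/(a+b)$. So the multiplicity of $C$ at the node is $\sum_x\|\theta(x)\|$.

For some $N\geq2$ there are pairs $(x,x')$ whose difference has exact order $N$. Choose one uniformly at random. The absolute Galois group of $\CC(\PP^1)$ acts transitively on the points $x$ and, by Lemma~\ref{lem:monodromy}, on the points of order $N$. Hence $x$, $x'$ and $z=x-x'$ are each uniformly distributed. By M\"obius inversion, the mean of $\cos2\pi\theta(z)$ is $\mu(N)$ divided by the number of points of order $N$, so it is at most $1/24$. Since $1-\cos2\pi\theta\leq2\pi\|\theta\|$, the mean of $\|\theta(z)\|$ exceeds $1/7$. By the triangle inequality the mean of $\|\theta(x)\|$ exceeds $1/14$, as required.

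Now let $C$ be special for both fibrations, and let $m$ be its largest multiplicity. The genus formula and the Hodge index theorem give
\[
m(m-1)-2\leq C^2\leq 2(C\cdot F)(C\cdot H)/d\leq 0.4\,m^2.
\]
So $m\leq2$, and $C\cdot F$ and $C\cdot H$ are at most 28. Since $C\cdot F$ is a multiple of the index, $C$ is a fiber of $f$. But then $C\cdot H=d>1000$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:model}
Let $\pi$ be a pencil on an elliptic K3 surface $X$. There are a good triple $(Y,f,h)$ and a dominant map $\Psi\colon Y\dashrightarrow X$ such that $\pi_Y=\pi\circ\Psi$ is a pencil and, for every $t\in\PP^1(\CC)\setminus\Delta(\pi)$, the member $Y_t$ has a component of multiplicity one that is $f$-free and $h$-free.
\end{theorem}

\begin{proof}
A fibration on $X$ with monodromy in $\{\pm1\}$ has four fibers of type $I_0^*$, so that $\rank\NS(X)\geq18$. In that case $U\oplus E_8$ is an orthogonal summand of $\NS(X)$ by \cite[Corollary 1.13.5]{Nik}, and $X$ has another fibration with a fiber of type $II^*$. So Proposition~\ref{prop:twist} applies to some fibration on $X$. We apply it three times, each time to the new fibration produced by the preceding step:
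\[
Y=Y_3\dashrightarrow Y_2\dashrightarrow Y_1\dashrightarrow X.
\]
The surface $Y_i$ has an inherited fibration $f_i$ and a new fibration $h_i$. For $i=2,3$ we take the prime $\ell_i$ larger than 1000 and larger than the $h_{i-1}$-degree of the pencil on $Y_{i-1}$. Then $(Y_i,f_i,h_i)$ is a good triple.

Lift a component of multiplicity one of $X_t$ successively to curves $C_i\subset Y_i$. The maps are \'etale where defined, so $C_3$ has multiplicity one in $Y_t$. Let $i\in\{2,3\}$. Either $C_i$ is a fiber of $f_i$, or its $f_i$-degree is a positive multiple of $\ell_i$. In the latter case $C_i\to C_{i-1}$ is not birational, so two points of $C_i$ differ by $\ell_i$-torsion. Thus $C_i$ is $f_i$-special, and by Lemma~\ref{lem:special} it is not $h_i$-special. For $i=3$ this shows that $C_3$ is $h_3$-free. For $i=2$ it shows that two points of $C_2$ in the generic fiber of $h_2$ differ by a point of infinite order. The same then holds for $C_3$ and $f_3$, so $C_3$ is $f_3$-free.
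\end{proof}

\subsection{Large multiples of a curve over $\CC$}

Let $(Y,f,h)$ be a good triple. The next lemma also holds with $f$ in place of $h$.

\begin{lemma}\label{lem:stretch}
Let $\gamma\colon C\to Y_\CC$ be a morphism from a smooth curve whose image is $h$-free. For infinitely many $c\in C(\CC)$, the fiber $E$ of $h$ through $\gamma(c)$ is smooth and there is an integer $M>0$ such that, in a local coordinate centered at $c$, the maps
\[
w\longmapsto[1+Mn]_h\,\gamma(w/n)
\]
converge as $n\to\infty$, uniformly on compact sets, to a universal covering $\exp\colon\CC\to E$.
\end{lemma}

\begin{proof}
Let $P=\lambda_h\circ\gamma$. The intersection number of $nP$ with the zero section tends to infinity, while the contribution of any given point is bounded. So $P(c)$ is torsion for infinitely many $c$. There are only finitely many points at which a multiple of $P$ is tangent to the zero section \cite{UU}. At any other $c$ with smooth fiber and $M'P(c)=0$, the elliptic logarithm $z(s)$ of $M'P$ has a simple zero. Take $M=dM'$ and note that $nz(w/n)\to z'(0)w$.
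\end{proof}

\begin{lemma}\label{lem:generic}
Let $\gamma$ be as in Lemma~\ref{lem:stretch}, let $\Sigma\subset\PP^1(\CC)$ be a finite set containing the critical values of $f$, and let $M_0$ be a positive multiple of $d$. There is a positive integer $a\equiv1\pmod{M_0}$ such that $\phi=f\circ[a]_h\circ\gamma$ has the following properties:
\begin{enumerate}
\item for some disc $\mathbb D\subset C(\CC)$ that $\gamma$ maps into the smooth fibers of $h$, the homomorphism $\pi_1(\mathbb D\setminus\phi^{-1}\Sigma)\to\pi_1(\PP^1\setminus\Sigma)$ is surjective;
\item at some point, $[a]_h\circ\gamma$ is an immersion tangent to a smooth fiber of $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
In Lemma~\ref{lem:stretch} choose $c$ such that $f|_E$ is unramified over $\Sigma$. Then $\pi_1(E\setminus f^{-1}\Sigma)$ surjects onto $\pi_1(\PP^1\setminus\Sigma)$, because an intermediate cover that is unramified outside $\Sigma$ is unramified everywhere. The fundamental group of $\CC\setminus(f\circ\exp)^{-1}\Sigma$ is normal in $\pi_1(E\setminus f^{-1}\Sigma)$ and contains the small loops around the punctures. So it also surjects onto $\pi_1(\PP^1\setminus\Sigma)$. Finitely many loops in $\CC$ witness this, and uniform convergence gives (1) for $a=1+Mn$ with $n$ a large multiple of $M_0$. The map $f\circ\exp$ has a critical point, which lies outside the fibers over $\Sigma$. Hurwitz's theorem on zeros of limits gives (2).
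\end{proof}

\section{Tangencies with torsion multisections in characteristic $p$}\label{sec:tangencies}

\begin{proposition}\label{prop:stepanov}
Let $R\subset\CC$ be a finitely generated ring, $C$ a smooth curve over $R$ with geometrically connected fibers, $\mathcal E\to C$ an elliptic scheme and $P$ a section. Assume that over $\CC$ the family is not isotrivial and $P$ is not torsion. After inverting a non-zero element of $R$, the following holds uniformly for homomorphisms $R\to\FF_q$ of sufficiently large characteristic $p$. There are $O(q^{4/5})$ points $z\in C(\FF_q)$ at which $NP$ is tangent to the zero section for some $N$ prime to $p$.
\end{proposition}

The function $\nu$ constructed below is a form of Voloch's $p$-descent map \cite{Vol}. Its relation to the Manin map is studied in \cite{Vol,BV}, and its relation to tangencies in \cite{UV}. Its degree is of order $p$, so counting all its zeros is of no use when $q=p$.

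\begin{proof}
We shrink $C$ and localize $R$ freely. Thus we may assume that $C$ is affine with an \'etale coordinate $\tau$, that $\mathcal E$ is given by $y^2=x^3+ax+b$, and that $P=(x_0,y_0)$. Put $\partial=d/d\tau$. The \emph{height} of a regular function on $C$ is the largest order of its poles at infinity.

\smallskip
\emph{Step 1: the connection.} Let $V$ be the first relative de Rham cohomology of $\mathcal E$ with logarithmic poles along $O+P$, and let $\nabla=\nabla_\partial$ be the Gauss--Manin connection. It has regular singularities with rational exponents \cite{Katz70}. The residue at $P$ is a horizontal map $V\to\cO_C$ with kernel $\cH=H^1_{\rm dR}(\mathcal E/C)$. The Hodge subbundle $\mathrm{Fil}\subset V$ has basis
\[
\omega=\frac{dx}{y},\qquad\omega_P=\frac{y+y_0}{2(x-x_0)}\,\frac{dx}{y}.
\]
We may assume that $\omega$ and $\omega'=\nabla\omega$ form a basis of $\cH$. Then there is a unique $\theta=\omega_P+c\,\omega$ such that $\nabla\theta=M\omega$ for some function $M$.

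Over $\CC$, the bundle $V$ has no horizontal section with residue 1. Indeed, such a section would give a monodromy-invariant class in $H_1(\mathcal E_z,\{O,P\};\ZZ)$ with non-zero boundary. A non-zero multiple of $P$ would then have a single-valued logarithm. It would be infinitely divisible in the finitely generated group $\mathcal E(C_\CC)$, hence zero. In particular $M\neq0$.

\smallskip
\emph{Step 2: the function $\nu$.} From now on we work in characteristic $p$; for the facts used here see \cite{Katz72}. The Cartier operator is a horizontal map $\mathcal C\colon V\to\mathrm{Fr}^*\mathrm{Fil}$. Let $\mathbf y\colon V\to\cO_C$ be its first coordinate in the basis $\omega^{(p)},\theta^{(p)}$, so that $\mathbf y\circ\nabla=\partial\circ\mathbf y$. Put
\[
A=\mathbf y(\omega),\qquad\nu=\mathbf y(\theta).
\]
The function $A$ is the Hasse invariant. It has at least $p/12-O(1)$ zeros on $C$, all simple. We have $\mathcal C\omega_P=\omega_P^{(p)}+B\omega^{(p)}$, where $B$ is the coefficient of $x^{2p-1}$ in $\frac12y_0(x-x_0)^{p-1}(x^3+ax+b)^{(p-1)/2}$. Hence $\nu=B+cA-c^p$, and the functions $A$, $\partial A$ and $\nu$ have height $O(p)$.

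Let $z$ be a point of tangency, with maximal ideal $\mathfrak m$. Over $\cO_C/\mathfrak m^2$ there is a function $G$ with divisor $N(P)-N(O)$. The form $N^{-1}dG/G=\theta+c_0\omega$ comes from a closed absolute form, so its image under $\nabla$ vanishes at $z$. The coefficient of $\omega'$ gives $c_0(z)=0$. Thus $\theta(z)$ is logarithmic, and so $\nu(z)=0$.

It remains to count the zeros of $\nu$ in $C(\FF_q)$. Since $\partial\nu=MA\neq0$, there are $O(p)$ of them, which suffices if $q>p$. Assume that $q=p$, and put $D=\lfloor p^{1/5}\rfloor$.

\smallskip
\emph{Step 3: a zero estimate.} Sections of $\Sym^DV$ are forms of degree $D$ in $\omega,\omega',\theta$. Their height is the largest height of a coefficient, and $\nabla$ raises it by $O(1)$. Extend $\mathbf y$ multiplicatively. We claim:
\begin{quote}
If $\Phi\neq0$ is a section of $\Sym^DV$ over $\bar\FF_p$ of height at most $D^2$, then $\mathbf y(\Phi)$ vanishes to order less than $p$ at every point of $C$ where $A\neq0$.
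\end{quote}
Let $W$ be the span of the $\nabla^i\Phi$ over $\bar\FF_p(C)$. It has a basis $\Phi,\dots,\nabla^{w-1}\Phi$ with $w=O(D^2)$, and the minors of the corresponding matrix have height $O(D^4)$. Order the monomials by decreasing degree in $\theta$, and then in $\omega'$. By Cramer's rule, the coefficients of the reduced echelon basis of $W$ are quotients of such minors, with a common denominator $\Lambda\neq0$.

Let $i$ be the least $\theta$-degree of a non-zero element of $W$, and put $j=D-i$. The coefficient of $\theta^i$ embeds the elements of $W$ of $\theta$-degree at most $i$ as a $\nabla$-stable subspace $W'\neq0$ of $\Sym^j\cH$. The $p$-curvature of $\cH$ is non-zero and nilpotent, with kernel spanned by $\omega''=\omega'-(\partial A/A)\,\omega$ \cite[Theorem 3.2]{Katz72}. On $\Sym^j\cH$ it has a single Jordan block. So $W'=(\omega'')^m\Sym^{j-m}\cH$ for some $0\leq m\leq j$. The last echelon vector of $W'$ is $(\omega'')^m\omega^{j-m}$. If $m>0$, one of its coefficients is $-m\,\partial A/A$, which has at least $p/12-O(1)$ poles. This contradicts $D^4=o(p)$. Hence $W'=\Sym^j\cH$.

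Suppose that $i>0$. The inverse of the embedding is a horizontal map of the form $u\mapsto\theta^iu+\theta^{i-1}\sigma(u)+\cdots$, with $\sigma$ a rational section of $\Hom(\Sym^j\cH,\Sym^{j+1}\cH)$. Horizontality implies that $\nabla\sigma$ is multiplication by $-iM\omega$. Since $2j+1<p$, the representation $\Hom(\Sym^j,\Sym^{j+1})$ of $\GL_2$ is semisimple. So it has an equivariant projection $\kappa$ onto the multiplications by linear forms, and $\kappa$ commutes with $\nabla$. Then $\theta+\kappa(\sigma)/i$ is a horizontal rational section of $V$ with residue 1, whose poles have order $O(D^4)=o(p)$.

On $C$, the order of a pole of a horizontal section is divisible by $p$, so there are no poles. At a point at infinity, the order with respect to a logarithmic lattice is congruent modulo $p$ to one of finitely many fixed rational numbers, so it is bounded. Our section is therefore a solution of a fixed finite system of linear equations over $R$. By Step 1 this system has no solution over $\CC$. After localizing $R$ it has none in any characteristic, a contradiction.

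So $i=0$ and $\omega^D\in W$. By Cramer's rule, $\Lambda\omega^D=\sum_{i<w}c_i\nabla^i\Phi$ with regular functions $c_i$. Applying $\mathbf y$ gives $\Lambda A^D=\sum_{i<w}c_i\,\partial^i\mathbf y(\Phi)$. Where $A\neq0$, the order of $\mathbf y(\Phi)$ is thus at most $w$ plus the order of $\Lambda$, which is $O(D^4)$. This proves the claim.

\smallskip
\emph{Step 4: the auxiliary function.} The tuples $(\Phi_0,\dots,\Phi_{D-1})$ of sections of $\Sym^DV$ of height at most $D^2$ form a space of dimension $\gg D^5$. For $i\leq D^2$, the requirement that $\sum_j\tau^j\nabla^i\Phi_j$ be divisible by $\theta$ amounts to $O(D^3)$ linear conditions. So a non-zero tuple satisfies it for all $i<I$, where $D^2\ll I\leq D^2$. Put
\[
\Xi=\sum_j\tau^{pj}\,\mathbf y(\Phi_j),
\]
a function of height $O(pD)$. If $z\in C(\FF_p)$ and $\nu(z)=0$, then $\tau(z)^p=\tau(z)$, so $\partial^i\Xi(z)=0$ for $i<I$. Thus $\Xi$ vanishes to order at least $I$ at $z$.

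Finally, choose $z_0\in C(\bar\FF_p)$ with $A(z_0)\neq0$ and $\Phi=\sum_j\tau(z_0)^{pj}\Phi_j\neq0$. The difference $\Xi-\mathbf y(\Phi)$ vanishes to order at least $p$ at $z_0$, so $\Xi\neq0$ by Step 3. The number of points $z$ is therefore $O(pD/I)=O(p^{4/5})$.
\end{proof}

\section{Approximation at one place}\label{sec:one}

Fix $X$ and $\pi$, and take $(Y,f,h)$ and $\Psi$ from Theorem~\ref{thm:model}. We enlarge $k$ so that the following are defined over it:
\begin{itemize}
\item $Y$, $f$, $h$, $\Psi$ and the points of $\Delta(\pi)$;
\item each of the finitely many non-integral members $Y_t$, and each of their components;
\item each singular fiber of $f$ or $h$, its branches at the singular point, and a zero of $\lambda_f$, respectively $\lambda_h$, on it.
\end{itemize}
This is the field $l_0$ of Theorem~\ref{thm:B}. The conditions persist under finite extensions, so it suffices to prove the theorem for $l=k$. Fix a nodal fiber $F_0$ of $f$, with node $o$. We only consider finite places at which all these data have good reduction.

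The points of an elliptic curve over $k_v$ or $\FF_v$ form a profinite group whose order involves finitely many primes. So $[u]_f\,x$ makes sense for $u\in1+d\Zh$ and $x$ in a smooth fiber of $f$, and it is continuous in $(u,x)$. The same applies to $h$. A composite of such maps is \emph{defined} at a point if each of them is applied on a smooth fiber. Let $\mathcal G=\Zh^\times\cap(1+d\Zh)$, and write $u_\ell$ for the $\ell$-component of $u\in\Zh$.

\begin{proposition}\label{prop:one}
The following holds for all but finitely many $v$. Let $t\in\Omega_v$ and let $\fn\leq q^4$ be a positive integer. There are a point $y\in F_0(k_v)$ not reducing to $o$, and $u_1,\dots,u_4\in\mathcal G$, such that:
\begin{enumerate}
\item $u_{1,\ell}=u_{2,\ell}=u_{3,\ell}=1$ for $\ell\mid\fn$, and $u_{4,\ell}=1$ for $\ell\neq p$;
\item the point $x=[u_4]_f[u_3]_h[u_2]_f[u_1]_h\,y$ is defined, lies on a smooth fiber of $h$, is not a base point of $\pi_Y$, and satisfies $\pi_Y(x)=t$.
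\end{enumerate}
\end{proposition}

We use the fundamental lemma of sieve theory \cite[Lemma 6.3]{IK} in the following form. For a density function $g$ of bounded sieve dimension and a level $L$, there are upper and lower sieve weights, bounded by 1 and supported below $L$, whose main terms are within $10\%$ of $\prod_{\ell<z}(1-g(\ell))$ once $\log L/\log z$ exceeds a constant. The constant depends only on the constants in the dimension condition.

Fix $0<\delta<1/[k:\QQ]$ so small that this applies with $L=q^{1/20}$ and $z=q^\delta$ to every $g$ with $g(2)=0$ and $g(\ell)\leq1/(\ell-1)$. Note that $p>q^\delta$. Put $r=\lceil2/\delta\rceil$ and $n=r^2$.

\begin{proof}[Proof of Proposition~\ref{prop:one}]
Let $t_0\in\PP^1(\CC)\setminus\Delta(\pi)$, and choose the coordinate so that $t_0\neq\infty$. Let $C$ be the component of $Y_{t_0}$ given by Theorem~\ref{thm:model}. It is defined over the fraction field of $R=\cO_k[t_0]$. We show that, after inverting a non-zero element of $R$, the conclusion holds for large $v$ whenever the reduction of $t$ is the image of $t_0$ under an $\cO_k$-algebra homomorphism $R\to\FF_v$. Applying this to a transcendental $t_0$, and then to the finitely many algebraic points that were left out, proves the proposition. Implied constants below do not depend on $v$, $t$ or $\fn$.

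\smallskip
\emph{Step 1: an auxiliary curve.} Let $C_i$ be the normalization of $F_0$ for $1\leq i\leq n$, and that of $C$ for $n<i\leq2n$. Both curves are $h$-free. The closure $\Gamma_i\subset\SL_2(\Zh)$ of the monodromy group of $J_h$ over $C_i$ is open. Choose a multiple $m_0$ of $2d$ such that every $\Gamma_i$ contains the principal congruence subgroup $\Gamma(m_0)$. For $\ell\mid m_0$, the function $\det(g-1)$ does not vanish identically on any coset of $\Gamma(m_0)_\ell$ in $\GL_2(\ZZ_\ell)$. By compactness there is an $e\geq1$ such that on every such coset it takes a value not divisible by $\ell^e$.

Apply Lemma~\ref{lem:generic} successively to $C_1,\dots,C_{2n}$, with $M_0=dm_0^e$. This gives integers $a_i$ and maps $\phi_i=f\circ[a_i]_h\colon C_i\to\PP^1$. At the $i$-th stage we use the set $\Sigma_i$ formed by the critical values of $f$ and, for $j<i$, the branch points of $\phi_j$ and the images under $\phi_j$ of the points lying on singular fibers of $h$. Let $Z$ be the fiber product of all the $\phi_i$ over $\PP^1\setminus\Sigma_{2n+1}$. It carries elliptic schemes $\mathcal E_0,\dots,\mathcal E_{2n}$, where $\mathcal E_0$ is the pull-back of $J_f$ from $\PP^1$ and $\mathcal E_i$ is the pull-back of $J_h$ through $C_i$.

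For $M\geq1$, let $W_0\to\PP^1$ and $W_i\to C_i$ be the minimal connected Galois covers over $\CC$ that trivialize $J_f[M]$ and $J_h[M]$. The disc of Lemma~\ref{lem:generic}(1) lifts to $W_i$. Hence the pull-back to $W_i$ of a connected \'etale cover of $\PP^1\setminus\Sigma_i$ is connected. By induction, the fiber product of $W_0,\dots,W_{2n}$ is connected. So $Z$ is geometrically connected, and the geometric monodromy group of $(\mathcal E_0,\dots,\mathcal E_{2n})$ is
\begin{equation}\label{eq:product}
\SL_2(\Zh)\times\Gamma_1\times\dots\times\Gamma_{2n}.
\end{equation}

Write points of $Z$ as $z=(z_1,\dots,z_{2n})$, and put $P_i(z)=\lambda_f([a_i]_h\,z_i)$. These sections of $\mathcal E_0$ are linearly independent. Indeed, suppose that $\sum c_jP_j=0$ with $c_i\neq0$. Varying only $z_i$ shows that $c_iP_i$ is the pull-back of a section $\sigma$ of $J_f$. So $[a_i]_hC_i$ lies in the curve $c_i\lambda_f=\sigma$, which is \'etale over the regular values of $f$. This contradicts Lemma~\ref{lem:generic}(2).

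Localize $R$ so that these curves with their points at infinity, and the minimal elliptic surface of $\mathcal E_0$ with its singular fibers, have good reduction. By tame specialization \cite[Expos\'e XIII]{SGA1}, the monodromy modulo any integer prime to $p$ is tame and still given by \eqref{eq:product}. The height pairing of the $P_i$ is computed by intersection numbers \cite{Shioda}, so it is also unchanged. In particular, a non-trivial combination of the $P_i$ with coefficients bounded by $B$ vanishes at $O(B^2)$ points of $Z(\FF_v)$.

\smallskip
\emph{Step 2: sieving.} For $z\in Z(\FF_v)$ let $N_i=\#\mathcal E_{i,z}(\FF_v)$. Let $\mathcal Z$ be the set of those $z$ with $\ell\nmid N_0$ and $\ell^e\nmid N_i$ for all $\ell\mid m_0$ and $i\geq1$. Let $M_1,M_2$ be squarefree and prime to $pm_0$. By \eqref{eq:product}, and the Weil bound for the twists of the corresponding tame cover,
\[
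\#\{z\in\mathcal Z: M_1\mid N_0,\ M_2\mid N_1\cdots N_{2n}\}=c\,g_1(M_1)g_2(M_2)\,q+O(M_1^3M_2^{6n}q^{1/2}).
\]
Here $c\gg1$, by the choice of $e$, and $g_1,g_2$ are multiplicative. The value $g_1(\ell)\leq1/(\ell-1)$ is the proportion of matrices with eigenvalue 1 among those of determinant $q$ over $\FF_\ell$, and $1-g_2(\ell)=(1-g_1(\ell))^{2n}$.

Using only primes that do not divide $m_0$, we sift $N_0$ up to $q^\delta$ with level $q^{1/20}$, and $N_1\cdots N_{2n}$ up to $q^{\delta'}$ with level $q^{1/(30n+5)}$. Here $0<\delta'\leq\delta$ is small in terms of $n$. Let $\Lambda_1^\pm$ and $\Lambda_2^\pm$ be the resulting upper and lower bounds for the two indicator functions. As in the vector sieve \cite{BF}, their product is at least $\Lambda_1^-\Lambda_2^++\Lambda_1^+\Lambda_2^--\Lambda_1^+\Lambda_2^+$. The error terms add up to $O(q^{9/10})$. So there are $\gg q(\log q)^{-2n-1}$ points $z\in\mathcal Z$ for which all prime factors of $N_0$ are at least $q^\delta$, and all prime factors of $N_1\cdots N_{2n}$ divide $m_0$ or are at least $q^{\delta'}$.

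\smallskip
\emph{Step 3: discarding points.} Only $O(q^{1/2+\varepsilon})$ $j$-invariants belong to elliptic curves over $\FF_v$ with a given number of points, by the class number formulas in \cite{Schoof}. So in a non-isotrivial family over $Z$, a given prime $\ell\geq q^{\delta'}$ divides the order of $O(q^{1-\delta'+\varepsilon})$ fibers. We discard $z$ in each of the following cases.
\begin{itemize}
\item[(a)] Some $N_i$ has a prime factor $\ell\geq q^{\delta'}$ dividing $(q-1)\fn$.
\item[(b)] Some $r$ of the $P_i(z)$ satisfy a non-trivial relation with coefficients bounded by $B=(2q^{1-\delta})^{1/r}$. This happens for $O(B^{r+2})=O(q^{1-\delta^2})$ points.
\item[(c)] For some $i\leq n$, the point $z_i$ maps to $o$.
\item[(d)] For some $j>n$, the point $z_j\in C$ is a base point or a critical point of $\pi_Y$, or the fiber of $f$ through it is singular, is tangent to $C$, or has order divisible by $p$.
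\item[(e)] For some $j>n$, the point $z_j$ is a point of tangency for $\lambda_f|_C$, in the sense of Proposition~\ref{prop:stepanov}.
\end{itemize}
As $C$ is $f$-free and has multiplicity one, each case removes $O(q^{1-\eta})$ points for some $\eta>0$. For large $v$, some $z$ from Step 2 survives.

\smallskip
\emph{Step 4: the path modulo $v$.} By (a), $N_0$ is prime to $q-1$, so $\mathcal E_{0,z}(\FF_v)$ is cyclic. It has at most $r$ maximal subgroups, each of order at most $2q^{1-\delta}$. By (b) and the pigeonhole principle, each contains fewer than $r$ of the $P_i(z)$. Since $n=r^2$, there are $i\leq n<j$ such that $P_i(z)$ and $P_j(z)$ are both generators.

Choose $u_2\in\mathcal G$, equal to 1 at the primes not dividing $N_0$, with $u_2P_i(z)=P_j(z)$. Since $N_0$ is prime to $d$, the map $\lambda_f$ is injective on the $\FF_v$-points of the fiber. Therefore $[u_2]_f[a_i]_h\,z_i=[a_j]_h\,z_j$. Let $u_1$ be $a_i$ at the primes dividing $N_i$ but not $m_0$, and 1 elsewhere. Let $u_3$ be $a_j^{-1}$ at the primes dividing $N_j$ but not $m_0$, and 1 elsewhere. For large $v$ these lie in $\mathcal G$. Since $z\in\mathcal Z$ and $a_i\equiv a_j\equiv1\pmod{dm_0^e}$, we get
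\[
[u_3]_h[u_2]_f[u_1]_h\,z_i=z_j .
\]
By Step 2 and (a), the elements $u_1,u_2,u_3$ satisfy (1).

\smallskip
\emph{Step 5: lifting.} Elements of $\mathcal G$ also act invertibly on the tangent vectors at $\FF_v$-points of smooth fibers. Let $L$ be the image at $z_j$ of the tangent line of $F_0$ at $z_i$. If $L$ is not tangent to $C$, put $u_4=1$. Otherwise let $u_4$ be 2 at $p$ and 1 elsewhere. The order $N$ of the fiber of $f$ through $z_j$ is prime to $p$, so $[u_4]_f$ fixes $z_j$. Its differential has eigenvalue 2 along the fiber and eigenvalue 1 along the curve $N\lambda_f=0$. By (d) and (e), $C$ is tangent to neither. So in both cases $[u_4]_fL$ is transverse to $C$.

Now replace $u_1,\dots,u_4$ by positive integers close to them. The composite map $F_0\dashrightarrow Y\dashrightarrow\PP^1$ is \'etale modulo $v$ at $z_i$, and it sends $z_i$ to the reduction of $t$. By Hensel's lemma it takes the value $t$ on the residue disc of $z_i$. Letting the integers tend to $u_1,\dots,u_4$ and using the compactness of this disc, we obtain $y$.
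\end{proof}

\section{Simultaneous approximation and rank jumps}\label{sec:several}

A \emph{word} is a composite of maps $[m]_f$ and $[m]_h$ with positive integers $m\equiv1\pmod d$. It is defined over $k$ and is an \'etale morphism outside a finite set. Its composite with a non-constant morphism $\PP^1\to Y$ extends to a non-constant morphism. Let $\gamma_0\colon\PP^1_k\to F_0$ be the normalization.

\subsection{Arcs near the node}

Let $(\xi,\eta)$ be Tate coordinates for $f$ at $o$ over $\cO_v$, with a zero of $\lambda_f$ as origin of the group law. An \emph{arc} is a germ $s\mapsto(s,\epsilon(s))$, where $\epsilon$ is a convergent power series over $k_v$ with $|\epsilon(0)|<1$. The arc $\mathsf B$ with $\epsilon=0$ is a branch of $F_0$. An arc is \emph{grazing of order $e\geq0$} if
\[
\epsilon(s)=cs^e+\cdots\quad\text{with }0<|c|<1 .
\]
A morphism $\gamma\colon\PP^1_k\to Y$ \emph{contains} an arc if the arc factors through $\gamma$ by an analytic germ over $k_v$.

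\begin{lemma}\label{lem:arcs}
There are integers $e_1\leq e_2$, a multiple $b$ of $d$ and, for almost all $v$, a multiple $\fn_v\leq q^4$ of $bp$, with the following properties. Call an arc \emph{admissible} if it is grazing of order between $e_1$ and $e_2$.
\begin{enumerate}
\item If $\gamma$ contains an admissible arc, so does $[m]_f\circ\gamma$ for every positive $m\equiv1\pmod b$.
\item If $\gamma$ contains an admissible arc and $y\in F_0(k_v)$ does not reduce to $o$, there are $s_N\in\PP^1(k_v)$ such that $([1+N!]_f\circ\gamma)(s_N)\to y$ as $N\to\infty$.
\item If $\gamma$ contains $\mathsf B$ or an admissible arc, there is an $a$ such that $[m]_h\circ\gamma$ contains an admissible arc for every $m>1$ with $m\equiv1\pmod{\fn_vp^a}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The integers $e_1,e_2$ are chosen below. Let $E$ be the fiber of $h$ through $o$, and let $N_v$ be the number of $\FF_v$-points of the corresponding fiber of $J_h$. Put $b=6d\,(e_2+1)!$ and $\fn_v=bp(q-1)N_v$.

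On an admissible arc, $\rho=s^e/\epsilon(s)=c^{-1}(1+O(s))$. Let $m=1+j(e+1)$. By \eqref{eq:tate}, $[m]_f$ sends the arc to $(c^{-j}s+\cdots,\,c^{j+1}s^e+\cdots)$. After reparametrization this is an arc with leading term $c^ms^e$, which proves (1). The point $y$ in (2) corresponds to a unit $z\in\mathbb G_m(\cO_v)$. At $s=c^jz$ the image point is the class of
\[
s\rho^j=z\,(1+O(c^j))^j
\]
in the fiber with $Q=s\epsilon(s)$. It tends to $y$ as $j\to\infty$, which proves (2).

For (3), write $m\to1$ for $m\equiv1\pmod{\fn_vp^a}$ with $a\to\infty$. Let $\kappa$ be the intersection multiplicity of $\mathsf B$ with $E$. Let $\epsilon$ define $\mathsf B$ or a grazing arc of order at least $e_1$. We first show that its image under $[m]_h$ contains an arc $\epsilon_m$, vanishing to order at least $e_1$, such that $\epsilon_m\to\epsilon$ coefficientwise as $m\to1$.

\smallskip
\emph{Case 1: $E$ is smooth at $o$.} Take $e_1=0$. Near the reduction of $o$, the section $N_v\lambda_h$ takes values in the formal group. So $[m]_h$ is given by power series in $\cO_v[[\xi,\eta]]$ that tend to the identity in the topology of the maximal ideal. On a small closed disc, the image of the arc therefore converges to the arc in the supremum norm. Inverting its first coordinate gives $\epsilon_m$.

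\smallskip
\emph{Case 2: $E$ has a cusp at $o$.} Take $e_1=1$. The arc meets $E$ with multiplicity 2 or 3. So the base change of $h$ along the arc is a minimal Weierstrass model over $k_v[[s]]$, of type $IV$ or $I_0^*$. The section $6\lambda_h$ lies in the identity component of the N\'eron model, whose points modulo any power of $s$ form a vector group over $k_v$. Hence the image of the arc passes through $o$ and tends to the arc modulo every power of $s$.

\smallskip
\emph{Case 3: $E$ has a node at $o$.} Take $e_1=\kappa-1$. Let $(\xi',\eta')$ be Tate coordinates for $h$, labelled so that their orders along $\mathsf B$ are $1$ and $e_1$. Their leading coefficients are integral, and for almost all $v$ their product is a unit, so both are units. Along a grazing arc of order at least $e_1$, the orders are the same and the leading coefficients are still units. Thus $\rho'=\xi'^{e_1}/\eta'$ has a unit as constant term. Writing $m=1+j\kappa$, we get $\rho'^j\to1$ coefficientwise, and \eqref{eq:tate} gives the convergence. Along the image, $\xi'$ and $\eta'$ still have orders 1 and $e_1$. This forces $\epsilon_m$ to vanish to order at least $e_1$: it is clear if $e_1=1$, and if $e_1>1$ the linear part of $\eta'$ is a non-zero multiple of $\eta$.

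\smallskip
If $\epsilon$ is grazing of order $e$, it follows that $\epsilon_m$ is eventually grazing, of order between $e_1$ and $e$. For $\mathsf B$ it remains to bound the order of $\epsilon_m$ by some $e_2$ independent of $m$ and $v$. Suppose that $\epsilon_m=O(s^e)$ with $e\geq\kappa$. The image of $\mathsf B$ then passes through $o$, and it does so at the parameter $0$ because $h\circ[m]_h=h$. So
\[
[m]_h\mathsf B(s)\equiv\mathsf B(\sigma(s))\pmod{s^e},\qquad\sigma(0)=0,
\]
with $\sigma'(0)$ close to 1. Applying $h$ gives $\sigma(s)\equiv s\pmod{s^{e-\kappa+1}}$. Hence $[m]_h\mathsf B\equiv\mathsf B\pmod{s^{e-\kappa+1}}$. This is a statement about a formal branch of $F_0$ over $k$, and it does not involve $v$. The point $\lambda_h(\mathsf B)$ has infinite order by Lemma~\ref{lem:special}. Its non-zero multiples stay outside a fixed $s$-adic neighborhood of the origin, because the residue field of $k((s))$ has characteristic 0. This bounds $e$.
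\end{proof}

\subsection{Changing one place at a time}

Let $S$ consist of the archimedean places and of the finitely many places excluded so far. A point of $Y(k_v)$ is \emph{general} if it lies on a smooth fiber of $h$ and is not algebraic over $k$. It is \emph{accessible} if it is a point $x$ as in Proposition~\ref{prop:one}, with $\fn=\fn_v$.

\begin{proposition}\label{prop:glue}
Let $v\notin S$, and let $U\subset Y(k_v)$ be an open set containing an accessible point. For finitely many places $w\notin S$, let $U_w\subset Y(k_w)$ be an open neighborhood of a general point $x_w$. There are a word $\phi$ and a general point $y'\in F_0(k_v)$ such that $\phi(y')\in U$ and $\phi(x_w)\in U_w$ for all $w$.
\end{proposition}

\begin{proof}
Put $u_5=1$ and write the accessible point as $[u_5]_h[u_4]_f[u_3]_h[u_2]_f[u_1]_h\,y$. By continuity there is a multiple $M$ of $b$ such that every word
\[
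g=[m_5]_h[m_4]_f[m_3]_h[m_2]_f[m_1]_h,\qquad m_j\equiv u_j\pmod M,
\]
is defined at $y$ and satisfies $g(y)\in U$.

We construct a word $g'=[m_1']_h[m_2']_f[m_3']_h[m_4']_f[m_5']_h$, choosing $m_5',\dots,m_1'$ in this order. At each stage we follow the images of the points $x_w$ and of $\gamma_0$, and require:
\begin{itemize}
\item[(i)] $m_j'u_j\equiv1\pmod M$;
\item[(ii)] for each $w$, the integer $m_j'$ is prime to the order of the group of $k_w$-points of the fiber in which it is applied;
\item[(iii)] the new image of $\gamma_0$ contains an admissible arc at $v$;
\item[(iv)] the new image of each $x_w$ lies on a smooth fiber of the other fibration.
\end{itemize}
Conditions (i)--(iii) hold for all $m_j'>1$ close enough to $u_j^{-1}$ in $\Zh$. For (iii) this is Lemma~\ref{lem:arcs}(1) and (3), since all $u_j\equiv1\pmod b$, and $u_1,u_3,u_5$ are 1 at the primes dividing $\fn_v$.

Condition (iv) excludes finitely many integers. To see this, let $z$ be a non-algebraic point on a smooth fiber of, say, $h$. If $\lambda_h(z)$ has infinite order, the points $[m]_hz$ are distinct, and only finitely many lie on singular fibers of $f$. If $\lambda_h(z)$ is torsion, then $[m]_hz$ is a non-algebraic point at which $\lambda_h$ is torsion. It cannot lie on a singular fiber of $f$, since it would be a generic point of that fiber, which is $h$-free.

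Let $\hat u_j\in\mathcal G$ be $1/m_j'$ at the primes not dividing $m_j'$, and 1 at the others. By (i), $\hat u_j\equiv u_j\pmod M$. By (ii), $[\hat u_j]$ undoes $[m_j']$ at the points we follow. So if we take the $m_j$ close to the $\hat u_j$, then $g(y)\in U$ and $g(g'(x_w))\in U_w$ for all $w$. Finally put
\[
\phi=g\circ[1+N!]_f\circ g'.
\]
By (iv), $g'(x_w)$ lies on a smooth fiber of $f$. So $\phi(x_w)\to g(g'(x_w))$ as $N\to\infty$. By (iii) and Lemma~\ref{lem:arcs}(2), for large $N$ there is $s\in\PP^1(k_v)$ with $(\phi\circ\gamma_0)(s)\in U$. Moving $s$ slightly, we may take $y'=\gamma_0(s)$ general.
\end{proof}

\begin{theorem}\label{thm:curve}
Let $\mathcal T$ be a finite set of places outside $S$, and let $V_v\subset\Omega_v$ be non-empty and open for $v\in\mathcal T$. There is a word $\phi$ such that $\phi(F_0(k_v))$ meets $\pi_Y^{-1}(V_v)$ for every $v\in\mathcal T$.
\end{theorem}

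\begin{proof}
Applying Proposition~\ref{prop:one} to a transcendental $t\in V_v$, we find a general accessible point in each open set $U_v=\pi_Y^{-1}(V_v)$. Apply Proposition~\ref{prop:glue} at one place $v$, and replace all the open sets by their preimages under the resulting word. The set at $v$ now contains a general point of $F_0$, and the other sets still contain their chosen points. Repeat this at each place of $\mathcal T$. At the end every open set meets $F_0$, and we take for $\phi$ the composite of the words used.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\mathcal T$, $V_v$ and $\phi$ be as in Theorem~\ref{thm:curve}, and put $\gamma=\phi\circ\gamma_0$. By Lemma~\ref{lem:special}, the image of $\gamma$ is free for one of the two fibrations. The argument is the same for both, so say that it is $h$-free. Choose $s_v\in\PP^1(k_v)$ such that $\gamma(s_v)$ lies in $\pi_Y^{-1}(V_v)$ and on a smooth fiber of $h$. For large $N$, the morphism $\gamma_N=[1+N!]_h\circ\gamma$ still satisfies $\pi_Y(\gamma_N(s_v))\in V_v$ for all $v\in\mathcal T$.

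We claim that for large $N$ the image of $\gamma_N$ in $\mathcal X$ is a saliently ramified multisection. Let $Y'\subset Y$ be the open set on which $Y\dashrightarrow\mathcal X$ is an \'etale morphism into the smooth fibers of $\pi$. Its complement lies in the union of a finite set and finitely many members of $\pi_Y$. The function $\pi_Y$ is non-constant on a general fiber $E$ of $h$, because the general member of $\pi_Y$ is $h$-free. For all but finitely many $E$, the map $\pi_Y|_E$ has a critical point in $Y'$. Otherwise infinitely many fibers would be covers of $\PP^1$ of bounded degree branched over a fixed finite set, and $h$ would be isotrivial. By Lemma~\ref{lem:stretch} and Hurwitz's theorem, for large $N$ there is a point of $\PP^1(\CC)$ that maps into $Y'$, at which $\gamma_N$ is an immersion and $\pi_Y\circ\gamma_N$ is ramified. This proves the claim.

Fix such an $N$. By Proposition~\ref{prop:salient}, the point $\pi_Y(\gamma_N(s))$ lies in $\cR(\pi,k)\cap\pi(X(k))$ for all but finitely many $s\in\PP^1(k)$. By weak approximation on $\PP^1$, for infinitely many $s$ it lies in $V_v$ for every $v\in\mathcal T$.
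\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A} and Corollary~\ref{cor:C}]
A genus-1 fibration on a K3 surface has no multiple fibers, so by Kodaira's classification every fiber has a component of multiplicity one. Hence Theorem~\ref{thm:A} follows from Theorem~\ref{thm:B}. For an arbitrary pencil, Theorem~\ref{thm:B} shows that for almost all $v$ the image of $\cR(\pi,l)$ in $\PP^1(\FF_v)$ omits at most $|\Delta(\pi)|$ points. So $\cR(\pi,l)$ is not thin, by Lemma~\ref{lem:thin}.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
Let $X$ be a K3 surface $y^2=x^3+a(t)x+b(t)$ with $\NS(X_{\bar k})\cong U$. Its genus-1 fibration is unique and has generic rank 0, so the results of \cite{PS,GM} do not apply to it. By Theorem~\ref{thm:A}, there is a number field $l$ over which any finite system of congruences on $t$, away from a fixed finite set of primes, is satisfied by a fiber of positive rank.
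\end{example}

\begin{example}
Let $X$ be the minimal resolution of a double plane branched along a singular sextic with simple singularities and no linear component. The lines through a singular point give a genus-1 fibration on $X_{\bar k}$. The lines through any other rational point give a genus-2 pencil $\pi$, as in \cite{ACS}. The preimage of every line in the double plane is reduced, so $\Delta(\pi)=\emptyset$. Over a suitable finite extension, the non-thin set of rank jumps found in \cite{ACS} therefore satisfies weak weak approximation.
\end{example}

\begin{example}
Let $X\subset\PP^3$ be a smooth quartic that contains a line or has geometric Picard number at least 5. Let $\pi$ be the pencil of plane sections through a line transverse to $X$. Plane sections of a smooth surface are reduced, so $\Delta(\pi)=\emptyset$. The jacobians form a family of abelian threefolds whose rank jumps satisfy weak weak approximation over a finite extension.
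\end{example}

\end{document}
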